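\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{break}
\newtheorem{assumption}{Assumption}
\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\graph}{\mathbf{g}}
\newcommand{\vecmass}{\boldsymbol{\pi}}
\newcommand{\network}{(\graph,\vecmass)}

\title{Characterizing Polarization in Networks:\\ A Short Proof without Homotheticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the characterization of network
polarization by \cite{HO}, with their merging axiom read as in the correction by
\cite{KNS} to which they refer. Two transfers of population on a triangle force
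antagonism to be proportional to group size. The argument bypasses the
real-line characterization of \cite{ER}, needs no regularity of the
identification function, and shows that homotheticity follows from the other
axioms.
\end{abstract}

\noindent\textbf{JEL codes:} D63, D70, P16

\noindent\textbf{Keywords:} axiomatization, homotheticity, networks, polarization

\section{Introduction}

A society is polarized when its members gather in a few large groups that lie far
apart. Any index of polarization must therefore say how much the size of a group
matters and how much the distance between groups does. For groups on the real
line, \cite{ER} (henceforth ER) arrive at the indices
$K\sum_{i,j}\pi_i^{1+\alpha}\pi_j d_{ij}$, where $\pi_i$ is the size of group
$i$, $d_{ij}$ is the distance between two groups, and $\alpha$ ranges over an
interval. The main theorem of \cite{HO} (henceforth HO) states that when groups
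are the nodes of a weighted network, three axioms and homotheticity leave only
$\alpha=1$.

The existing proof reaches this index by way of the whole family. It takes from
ER the argument that antagonism is linear in distance, and the argument that
homotheticity makes it a power of group size. It then differentiates along a
transfer of population, and eliminates every $\alpha\neq1$ by studying the sign
of a function of three variables.

In this paper, we start from the transfer axiom instead. Applied to two transfers
on an almost equilateral triangle, it bounds each increment of a group's total
antagonism from both sides by multiples of the preceding increment. Summing these
bounds shows that total antagonism is quadratic in group size. Thus the product
form, the power form, and the value $\alpha=1$ come from one elementary step. A
function of distance alone remains, and the other two axioms make it linear. For
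the converse, the transfer axiom reduces to an identity between cubes. We obtain
the theorem of HO together with the fact that homotheticity can be deleted from it
(Theorem~\ref{thm:main}).

\medskip
\begin{flushleft}\textbf{\large Related literature}\end{flushleft}

The model and the characterization are due to HO, and so is the idea of letting
the triangle in the transfer axiom become equilateral. Equal transfers among three
equidistant groups appear earlier in \cite{MRQ}, who single out $\alpha=1$ within
the power family. Extracting concavity in distance from the first axiom, and the
opposite inequality from the second, is the idea of ER. \cite{KNS} show that the
first axiom of ER must be amended for this to work. HO refer to that amendment in
their proof, and Section~\ref{sec:ax1} explains why their theorem cannot do
without it.

More recently, \cite{CR} study the axioms of ER one at a time, for integer
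populations on the line. They derive the power form from homotheticity, assuming
that antagonism is monotone in group size. We use neither assumption. To our
knowledge, the direct passage from the transfer axiom to the quadratic form, and
the resulting redundancy of homotheticity, are new.

Section~\ref{sec:model} sets the notation. Section~\ref{sec:axioms} contains the
axioms, the theorem and its proof, with one lemma on real functions proved in the
Appendix. Section~\ref{sec:discussion} examines the hypotheses, and
Section~\ref{sec:conclusion} concludes.

\section{Networks and polarization}\label{sec:model}

A \emph{network} $\network$ consists of a finite, connected, undirected graph
$\graph$ with nonnegative link weights, and a mass $\pi_i\geq0$ at each node $i$.
A node of mass zero is \emph{empty}. We write $d_{ij}$ for the length of a
shortest path from $i$ to $j$. A \emph{polarization measure} $\Pol$ attaches a
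nonnegative number to every network.

The necessity proof uses three kinds of graphs: single links, paths $x-y-z$, and
triangles. On a path, $d_{xz}=d_{xy}+d_{yz}$. On a triangle with link weights
$d,d,cd$, where $d>0$ and $1<c\leq2$, the distances are the link weights.

\section{Identification-alienation framework and axiomatization}\label{sec:axioms}

HO study measures of the form
\begin{equation}\label{eq:family}
\Pol\network=\sum_i\sum_j\pi_i\pi_j\,\theta(\pi_i,d_{ij}),
\qquad \theta(p,d)=T\big(I(p),a(d)\big).
\end{equation}
The identification function $I\geq0$ is positive at positive masses and otherwise
arbitrary. The alienation function $a$ is continuous and nondecreasing, with
$a(0)=0$. The effective antagonism $T$ is continuous and increasing, with
$T(\cdot,0)=0$. We need only three consequences of these conditions:
\[
\theta\geq0,\qquad \theta(p,0)=0,\qquad \theta(p,\cdot)\text{ is continuous for each }p.
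\]

\begin{assumption}[Homotheticity]
If $\Pol\network\geq\Pol(\graph',\vecmass')$, then
$\Pol(\graph,\lambda\vecmass)\geq\Pol(\graph',\lambda\vecmass')$ for every
$\lambda>0$.
\end{assumption}

Each axiom starts from a network with exactly three nonempty nodes $x,y,z$. By
\eqref{eq:family}, only their masses and mutual distances matter, so we describe
the second network of each comparison by the change in these numbers.

\begin{axiom}\label{ax:1}
Data: Masses $(\pi_x,\pi_y,\pi_z)=(p,q,q)$ with $p>q>0$, and $0<d_{xy}\leq d_{xz}$.\\
Statement: For all $p,\delta>0$ there is $\epsilon>0$ with the following property.
If $|d_{xy}-\delta|<\epsilon$, there is $\mu=\mu(p,d_{xy})>0$ such that, whenever
$d_{yz}<\epsilon$ and $q<\mu p$, replacing $y$ and $z$ by one node of mass $2q$ at
distance $(d_{xy}+d_{xz})/2$ from $x$ strictly raises $\Pol$.
\end{axiom}

Here one $\epsilon$ serves all $d_{xy}$ near $\delta$. This makes explicit the
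amendment of \cite{KNS}, in a weak form; see Section~\ref{sec:ax1}.\footnote{Some
condition like $d_{xy}>0$ is implicit in HO: if all three distances vanish, both
networks have zero polarization under every measure \eqref{eq:family}. Our
sufficiency proof covers all other cases.}

\begin{axiom}\label{ax:2}
Data: Masses $(p,q,r)$ with $p>r>0$ and $q>0$, and $d_{xz}>d_{xy}>d_{yz}$.\\
Statement: There is $\epsilon>0$, possibly depending on the data, such that adding
$t\in(0,\epsilon)$ to $d_{xy}$ and subtracting it from $d_{yz}$, with $d_{xz}$ and
the masses fixed, strictly raises $\Pol$.
\end{axiom}

\begin{axiom}\label{ax:3}
Data: Masses $(p,q,q)$ with $p,q>0$, and $d_{xy}=d_{xz}=d>0$, $d_{yz}=cd$ with $c>1$.\\
Statement: For every $\Delta\in(0,p/2]$, changing the masses to
$(p-2\Delta,q+\Delta,q+\Delta)$, with the distances fixed, strictly raises $\Pol$.
\end{axiom}

\begin{theorem}\label{thm:main}
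For a measure $\Pol$ of the form \eqref{eq:family}, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Pol$ satisfies Axioms \ref{ax:1}--\ref{ax:3} and homotheticity;
\item[(ii)] $\Pol$ satisfies Axioms \ref{ax:1}--\ref{ax:3};
\item[(iii)] $\Pol\network=K\sum_i\sum_j\pi_i^2\pi_j\,d_{ij}$ for some constant $K>0$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iii) is Theorem 1 of HO.

\begin{proof}
Since (i) contains (ii), we show that (iii) implies (i) and that (ii) implies (iii).

\medskip\noindent\textit{Sufficiency.}
Take $K=1$, so that $\Pol=\sum_{i<j}\pi_i\pi_j(\pi_i+\pi_j)d_{ij}$. This is
homogeneous of degree three in the masses, hence homothetic.

\textit{Axiom \ref{ax:1}.} Put $s=d_{xy}+d_{xz}>0$, so that $d_{yz}\leq s$. The
merger changes $\Pol$ by
\[
pq(p+2q)s-pq(p+q)s-2q^3d_{yz}\;\geq\;q^2s\,(p-2q).
\]
Thus $\mu=1/2$ works, with any $\epsilon$.

\textit{Axiom \ref{ax:2}.} The change is $t\,[pq(p+q)-rq(r+q)]$, which is positive
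as $p>r$.

\textit{Axiom \ref{ax:3}.} We have
\begin{equation}\label{eq:cubes}
\Pol=2d\,\big[pq(p+q)+cq^3\big]
=\frac{2d}{9}\Big[(p+2q)^3+(q-p)^3+9(c-1)q^3\Big].
\end{equation}
The transfer leaves $p+2q$ unchanged and raises both $q-p$ and $q$.

\medskip\noindent\textit{Necessity.}
Assume Axioms \ref{ax:1}--\ref{ax:3}, and put $A(d)=\theta(1,d)$. This function is
continuous and nonnegative, with $A(0)=0$.

\smallskip
\textit{Step 1: Axiom \ref{ax:3} determines the role of group size.}
Fix $d>0$ and let $f(p)=p\,\theta(p,d)$, so that $f\geq0$ and $f(0)=0$. On the
triangle with sides $d,d,cd$, the masses $(p,q,q)$ have polarization
$2[qf(p)+pf(q)+q^2\theta(q,cd)]$. Letting $c\downarrow1$, we see that the transfers
in Axiom~\ref{ax:3} cannot lower
\[
qf(p)+(p+q)f(q).
\]
Let $0\leq u<v<w$ be equally spaced, and take $\Delta=v-u\leq w/2$. The transfers
$(w,v,v)\to(u,w,w)$ and, for $u>0$, $(w,u,u)\to(u,v,v)$ give
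\begin{align*}
vf(w)+(v+w)f(v)&\leq wf(u)+(u+w)f(w),\\
uf(w)+(u+w)f(u)&\leq vf(u)+(u+v)f(v).
\end{align*}
Since $u+w=2v$, these rearrange to
\begin{align}
w\,[f(v)-f(u)]&\leq v\,[f(w)-f(v)],\label{eq:lower}\\
u\,[f(w)-f(v)]&\leq v\,[f(v)-f(u)].\label{eq:upper}
\end{align}
For $u=0$, \eqref{eq:upper} holds too, because $f(v)\geq0=f(0)$.
Lemma~\ref{lem:square} in the Appendix sums these inequalities and yields
$f(p)=f(1)p^2=A(d)p^2$. As $d>0$ was arbitrary and $\theta(p,0)=A(0)=0$,
\begin{equation}\label{eq:product}
\Pol\network=\sum_i\sum_j\pi_i^2\pi_j\,A(d_{ij})
=\sum_{i<j}\pi_i\pi_j(\pi_i+\pi_j)\,A(d_{ij}).
\end{equation}

\textit{Step 2: Axiom \ref{ax:1} makes $A$ concave.}
Fix $m>0$ and take $\epsilon$ from the axiom for $p=1$ and $\delta=m$. For
$0<h<\min\{m,\epsilon/2\}$, put masses $(1,q,q)$ on the path with $d_{xy}=m-h$ and
$d_{yz}=2h$. For all small $q>0$,
\[
q(1+q)\,[A(m-h)+A(m+h)]+2q^3A(2h)<2q(1+2q)\,A(m).
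\]
Dividing by $q$ and letting $q\downarrow0$, we get
\begin{equation}\label{eq:mid}
A(m-h)+A(m+h)\leq2A(m)\qquad\text{for all small }h>0.
\end{equation}
Suppose that $A$ fell below one of its chords $\ell$. The leftmost minimizer $m$ of
$A-\ell$ on the interval of the chord would be interior. For small $h$, the value of
$A-\ell$ would be larger at $m-h$ than at $m$, and no smaller at $m+h$,
contradicting \eqref{eq:mid}. Hence $A$ is concave, and so has finite one-sided
derivatives $A'_\pm$ on $(0,\infty)$.

\smallskip
\textit{Step 3: Axiom \ref{ax:2} makes $A$ linear.}
For $d_1>d_2>0$ and $0<r<1$, put masses $(1,1,r)$ on the path with $d_{xy}=d_1$ and
$d_{yz}=d_2$. For all small $t>0$,
\[
2\,[A(d_1+t)-A(d_1)]>r(1+r)\,[A(d_2)-A(d_2-t)].
\]
Divide by $t$, let $t\downarrow0$, and then let $r\uparrow1$. This gives the first
inequality in
\[
A'_+(d_1)\geq A'_-(d_2)\geq A'_+(d_2)\geq A'_-(d_1)\geq A'_+(d_1),
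\]
and concavity gives the others. All of them are therefore equalities, so $A$ has a
constant derivative $K\geq0$ on $(0,\infty)$, and $A(d)=Kd$. The strict inequality
above excludes $K=0$. Now \eqref{eq:product} is (iii).
\end{proof}

\section{Discussion}\label{sec:discussion}

We comment on the two axioms whose roles differ from what one might expect.

\subsection{Axiom 3 and homotheticity}

Step 1 uses no axiom other than Axiom~\ref{ax:3}, and \eqref{eq:product} is
homogeneous in the masses. Within the family \eqref{eq:family}, Axiom~\ref{ax:3}
therefore implies homotheticity by itself. The step also assumes no continuity,
monotonicity or measurability in group size. It depends on triangles with $c$
close to $1$, so it has no counterpart on the real line, where $c=2$.

\subsection{Axiom 1 and the choice of $\epsilon$}\label{sec:ax1}

HO introduce $\epsilon$ and $\mu$ after fixing $\pi_x$ and $d_{xy}$, and display
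the dependence on these quantities for $\mu$ only. A footnote to their necessity
proof refers to \cite{KNS}, whose axiom lets both distances from $x$ vary over a
neighborhood of a given value \citep[see also the restatement in][Section~3.1]{CR}.
Theorem~\ref{thm:main} holds with that amendment, and also if $\epsilon$ is read as
independent of $d_{xy}$. Either version implies our Axiom~\ref{ax:1}, which
suffices for necessity. Conversely, the index in (iii) satisfies both, since
$\mu=1/2$ works with every $\epsilon$.

The remaining reading lets $\epsilon$ depend on $d_{xy}$ with no uniformity at
all. Step 1 is unaffected, but the characterization is then false. \cite{KNS}
found this failure on the real line, and it persists in networks. Take
\eqref{eq:product} with
\[
A(d)=\max\{d,\,2d-1\},
\]
which is convex, strictly increasing and not linear. The measure is homothetic.
It satisfies Axiom~\ref{ax:2}, because
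$A(d_{xy}+t)-A(d_{xy})\geq A(d_{yz})-A(d_{yz}-t)>0$ and $p>r$. It satisfies
Axiom~\ref{ax:3}, by \eqref{eq:cubes} with $d$ and $c$ replaced by $A(d)$ and
$A(cd)/A(d)>1$. Finally, given $d_{xy}>0$, choose $\epsilon\in(0,d_{xy})$ such
that $A$ is affine on $[d_{xy},d_{xy}+\epsilon]$. If $d_{yz}<\epsilon$, then
$d_{xz}$ lies in this interval. With $m=(d_{xy}+d_{xz})/2>d_{yz}$, the merger
changes $\Pol$ by $2q^2[pA(m)-qA(d_{yz})]>0$. Hence the way we read
Axiom~\ref{ax:1} is not a concession to our method: on the remaining reading, no
proof exists.

\section{Conclusion}\label{sec:conclusion}

The network index of HO can be characterized without first characterizing the
family of ER. The transfer axiom alone fixes how group size enters, and the other
two axioms then fix how distance enters. Homotheticity is a property of the
resulting index and need not be assumed.

\appendix
\section{Appendix: Proofs}

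\begin{lemma}\label{lem:square}
Let $f:[0,\infty)\to\mathbb{R}$ satisfy $f(0)=0$, and suppose that
\eqref{eq:lower} and \eqref{eq:upper} hold for all equally spaced $0\leq u<v<w$.
Then $f(p)=f(1)p^2$ for all $p\geq0$.
\end{lemma}

\begin{proof}
Chaining the two inequalities gives $uw\,[f(v)-f(u)]\leq v^2\,[f(v)-f(u)]$. Since
$uw<v^2$, we get $f(v)\geq f(u)$, so $f$ is nondecreasing.

Fix $t>0$ and let $D_k=f((k+1)t)-f(kt)\geq0$. On consecutive multiples of $t$,
\eqref{eq:lower} says that $D_k/(k+1)$ is nondecreasing for $k\geq0$, and
\eqref{eq:upper} says that $D_k/k$ is nonincreasing for $k\geq1$. The intervals
$[D_k/(k+1),\,D_k/k]$, $k\geq1$, are thus nested. Write a common point as
$2t^2C_t$, where $C_t\geq0$. Then
\[
2t^2C_t\,k\;\leq\;D_k\;\leq\;2t^2C_t\,(k+1)\qquad(k\geq0),
\]
the case $k=0$ following from $0\leq D_0\leq D_1/2$. Summing over $0\leq k<n$,
\[
t^2C_t\,n(n-1)\;\leq\;f(nt)\;\leq\;t^2C_t\,n(n+1).
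\]
For $p>2t$, choose $n$ with $nt\leq p<(n+1)t$. By monotonicity,
\[
C_t\,(p-2t)^2\;\leq\;f(nt)\;\leq\;f(p)\;\leq\;f((n+1)t)\;\leq\;C_t\,(p+2t)^2.
\]
Hence $C_t\to f(p)/p^2$ as $t\downarrow0$, for every $p>0$. Since $C_t$ does not
depend on $p$, neither does $f(p)/p^2$.
\end{proof}

\end{document}
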